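\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\Or}{\mathcal O}
\newcommand{\Op}{\mathcal O_+}
\newcommand{\Lie}{\mathcal L}
\newcommand{\vp}{\varphi}

\begin{document}

\begin{center}
\textbf{\large A Note on Infinitely Many Conserved Charges of Asymptotically Anti-de Sitter Spaces in Arbitrary Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.7cm}

\begin{abstract}
With the usual boundary conditions, an asymptotically anti-de Sitter (AdS) metric in dimension $D\geq4$ approaches the background as $r^{1-D}$, and its symmetry algebra is $\mathbf{so}(D-1,2)$. This paper shows that, in the full nonlinear theory and in any such dimension, the fall-off can be relaxed to $r^{-(D-3)/2}$. The conformal metric at infinity stays fixed, and the canonical symplectic form is finite and conserved without any counterterm. The asymptotic symmetries then form an infinite-dimensional algebra, whose charges are all finite, integrable and conserved. They realize the semidirect sum of $\mathbf{so}(D-1,2)$ with a Heisenberg algebra built on Dirac's scalar singleton, with central coefficient $\frac12(D+1)(D-2)(D-3)$ in units where $16\pi G$ and the AdS radius are one. The new degrees of freedom carry positive energy. Among deformations generated by a boundary scalar, their fall-off and their wave equation are the only consistent nontrivial ones. The charges are given explicitly for Kerr-AdS black holes on which these modes are excited.
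\end{abstract}

\newpage

\tableofcontents

\section{Introduction}

The conserved charges of a gravitational system are determined only once boundary conditions have been chosen. In the method of Regge and Teitelboim \cite{RT}, the conditions must admit the solutions of interest, be invariant under the isometries of the background and give finite generators. For a negative cosmological constant, such conditions were found in \cite{HT} for $D=4$ and in \cite{MH} for higher dimensions. Jamsin \cite{Jam} treated the flat and the AdS cases for all $D\geq4$ and evaluated the charges of the rotating black holes. In the AdS case, the deviation from the background decays as $r^{1-D}$ in an orthonormal frame and the symmetry algebra is $\mathbf{so}(D-1,2)$. Conformal and covariant methods lead to the same algebra and the same charges \cite{AM,AD,HIM}. The usual surface integrals remain meaningful for any decay faster than $r^{-(D-1)/2}$, and for these integrals that rate is sharp \cite{CN,CH}.

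In the flat case, the Poincar\'e algebra is now known not to be the largest possibility. Henneaux and Troessaert \cite{HTr} obtained the BMS algebra at spatial infinity in four dimensions. Fuentealba, Henneaux, Matulich and Troessaert \cite{FHMT} found a centrally extended infinite-dimensional algebra in five dimensions, by adding to the metric a diffeomorphism term that decays more slowly than the Coulomb field. The linear theory in six dimensions is treated in \cite{FH}.

In the AdS case with $D\geq4$, the known enlargements require the boundary metric to vary and the symplectic form to be renormalized as in \cite{CM}. The $\Lambda$-BMS charges are in general neither integrable nor conserved \cite{FR}. The mixed conditions of \cite{CFR} give conserved charges for time translations and area-preserving diffeomorphisms, but they are not invariant under the whole AdS group. With Dirichlet conditions, only $\mathbf{so}(3,2)$ was found in four dimensions, even in a gauge wider than that of Fefferman and Graham \cite{MZ}. The alternative conservative conditions of \cite{WW} do not enlarge it either.

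Our purpose is to show that none of these concessions is necessary. We keep the conformal metric at infinity, the whole AdS group and the canonical symplectic form, and we obtain infinitely many new conserved charges. A simple count indicates where to look. Let us deform AdS along the gradient of $r^{-\Delta}\vp$, where $\vp$ is a function of time and of the angles. The area of a large sphere changes by a term of order $r^{D-2-\Delta}\vp$, and the time slice is tilted by an angle of order $r^{-1-\Delta}\dot\vp$. Area and tilt are canonically conjugate \cite{Hay}, so the deformation has a finite, nonzero symplectic product precisely when
$$
\Delta=\frac{D-3}{2}.
$$
This is the weight of a free conformal scalar on the boundary, that is, of Dirac's singleton \cite{Dirac,FF}. The count is not a proof. For $\partial_t$, for instance, terms of the surface integral that are quadratic in $\vp$ could diverge as $r^2$, and in low dimensions higher powers of $\vp$ could contribute too. We show that everything sums to a finite and simple result. For example, the energy is
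\begin{equation}
\label{Eintro}
E=\tilde E+\frac{(D+1)(D-2)(D-3)}{4}\oint\big(\dot\vp^2+|\nabla\vp|^2+\Delta^2\vp^2\big),
\end{equation}
where $\tilde E$ is the energy of \cite{HT,MH,Jam} and the integral is over the unit sphere. The shifts of $\vp$ are the new symmetries.

The idea of relaxing the fall-off by a diffeomorphism is taken from \cite{HTr,FHMT}. Treating that diffeomorphism as a variable is familiar from the study of edge modes \cite{DF}. The closest AdS work that we know is that of Anninos, Arias, Galante and Maneerat \cite{AAGM}. They impose conformal boundary conditions on a finite wall in AdS$_4$ and find that its Weyl factor is dynamical, with the area and the corner angle as initial data. They argue that this mode decouples and may be dropped when the wall is sent to infinity. We are not aware of earlier boundary conditions at AdS infinity that retain a singleton in pure gravity, nor of the charges and the algebra derived below.

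\textbf{Section \ref{ham}} collects the Hamiltonian formulas and the properties of the standard conditions that we use. In \textbf{section \ref{ads}}, we define the relaxed conditions, derive the charges and their algebra, and apply them to the Kerr-AdS metric. \textbf{Section \ref{opt}} shows that the weight of $\vp$ and its wave equation cannot be changed. Two technical lemmas are proved in the \textbf{appendix}.

\section{Hamiltonian Formulation and Charges}
\label{ham}

This section is a review. We write $D=n+1$ with $n\geq3$, and we set $16\pi G=1$ and $\Lambda=-n(n-1)/2$. The slices $t=\mathrm{const}$ are spacelike, have no boundary and have finitely many asymptotic regions. All regions are treated alike, so we write the formulas for one of them. A ``solution'' is a solution of the vacuum Einstein equations with this $\Lambda$.

\subsection{Hamiltonian formulation}

With lapse $N$ and shift $N_i$, the momenta are
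\begin{equation}
\label{pi}
\pi^{ij}=\sqrt g\,(K^{ij}-Kg^{ij}),\qquad K_{ij}=\frac1{2N}\big(\dot g_{ij}-\nabla_iN_j-\nabla_jN_i\big).
\end{equation}
The constraints are $\mathcal H=g^{-1/2}(\pi^{ij}\pi_{ij}-\frac{\pi^2}{n-1})-g^{1/2}(R-2\Lambda)$ and $\mathcal H_i=-2\nabla_j\pi_i{}^j$. We use throughout the canonical symplectic form, with no surface term:
\begin{equation}
\Omega(\delta_1,\delta_2)=\int d^nx\;\omega(\delta_1,\delta_2),\qquad
\omega(\delta_1,\delta_2)=\delta_1\pi^{ij}\,\delta_2g_{ij}-\delta_2\pi^{ij}\,\delta_1g_{ij}.
\end{equation}

\subsection{Conserved charges}

A vector field $X$, with normal and tangential components $X^\bot$ and $X^i$, has the generator
\begin{equation}
\label{Q}
Q[X]=\int d^nx\,(X^\bot\mathcal H+X^i\mathcal H_i)+\mathcal I[X].
\end{equation}
Let $\delta_X$ be the variation of $(g_{ij},\pi^{ij})$ given by Hamilton's equations with lapse $X^\bot$ and shift $X^i$. On a solution, it is the variation induced by $\Lie_Xg$. For any variation $\delta$, one has the local identity \cite{RT,Jam}
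\begin{equation}
\label{id}
\omega(\delta,\delta_X)=\partial_lk^l[X;\delta g]+X^\bot\delta\mathcal H+X^i\delta\mathcal H_i,
\end{equation}
where
\begin{align}
k^l[X;\delta g]={}&G^{ijml}\big(X^\bot\nabla_m\delta g_{ij}-\partial_mX^\bot\,\delta g_{ij}\big)\nonumber\\
&+2X_m\delta\pi^{ml}+\big(2X^m\pi^{jl}-X^l\pi^{jm}\big)\delta g_{jm}
\label{k}
\end{align}
and $G^{ijml}=\frac12\sqrt g\,(g^{im}g^{jl}+g^{il}g^{jm}-2g^{ij}g^{ml})$. We regard $k^l$ as a bilinear function of the spacetime tensors $X$ and $\delta g$. Its radial component, evaluated at the metric $g$, is denoted by $k_g$.

The generator is differentiable if
\begin{equation}
\label{dI}
\delta\mathcal I[X]=\lim_{r\to\infty}\oint k_g[X;\delta g].
\end{equation}
Variations of $X^\bot$ and $X^i$ only add terms proportional to the constraints. On solutions, (\ref{id}) and (\ref{dI}) give $\Omega(\delta,\delta_X)=\delta\mathcal I[X]$.

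We will need one exact property. If $g_0$ is a solution with a Killing vector $\xi$, then for every vector field $\zeta$ and on every sphere
\begin{equation}
\label{gauge}
\oint k_{g_0}[\xi;\Lie_\zeta g_0]=0.
\end{equation}
Indeed, $\delta_\xi$ vanishes and $\Lie_\zeta g_0$ solves the linearized constraints, so that $\partial_lk^l=0$ by (\ref{id}). The integral is thus the same on any two spheres. Since $\zeta$ can be cut off so as to be unchanged near one of them and zero near the other, it vanishes.

\subsection{The standard conditions}

Let $r=\sinh\rho$ be the area radius and $z=2e^{-\rho}$, so that $z\simeq1/r$ and $\partial_\rho z=-z$. The AdS metric is
\begin{equation}
\bar g=d\rho^2+\frac1{z^2}\Big[-\Big(1+\frac{z^2}4\Big)^2dt^2+\Big(1-\frac{z^2}4\Big)^2\gamma\Big],
\end{equation}
where $\gamma$ is the metric of the unit $(n-1)$-sphere. The boundary has coordinates $y^a=(t,y^A)$ and metric $\eta=-dt^2+\gamma$. Integrals of boundary scalars over the sphere are taken with the measure of $\gamma$.

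Hatted indices refer to the frame $(\partial_\rho,z\partial_a)$, which is asymptotically normalized. A function is $\Or(z^p)$ if it is bounded by a multiple of $z^p$, together with each of its derivatives in $\rho$ and $y^a$, on compact intervals of time. A tensor is $\Or(z^p)$ if its hatted components are. For example, the Killing vectors of $\bar g$ are $\Or(z^{-1})$. The symbol $\Op(z^p)$ means $\Or(z^{p+\varepsilon})$ for some $\varepsilon>0$. Variations are taken along smooth families for which these bounds also hold for the derivatives with respect to the parameters.

The conditions of \cite{HT,MH,Jam} define the class $\mathcal C_0$ of metrics $\tilde g=\bar g+\tilde h$ with
\begin{align}
\tilde h_{\hat a\hat b}&=z^n\,h^{(0)}_{ab}(y)+\Or(z^{n+1}),\nonumber\\
\tilde h_{\hat\rho\hat\rho}&=z^n\,h^{(0)}_{\rho\rho}(y)+\Or(z^{n+1}),\label{std}\\
\tilde h_{\hat\rho\hat a}&=z^{n+1}h^{(0)}_{\rho a}(y)+\Or(z^{n+2}).\nonumber
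\end{align}
We use the following results of these references (see also \cite{HIM}). Here $\xi$ and $\xi'$ are Killing vectors of $\bar g$.

(S1) The class $\mathcal C_0$ is invariant under the isometries of $\bar g$. If $\Lie_X\bar g$ obeys (\ref{std}), then $X$ is a Killing vector up to a term $\Or(z^n)$.

(S2) The limit $\tilde{\mathcal I}[\xi]=\lim\oint k_{\bar g}[\xi;\tilde h]$ exists.

(S3) On solutions, $\tilde{\mathcal I}[\xi]$ is independent of $t$, and its variation under $\delta\tilde g=\Lie_{\xi'}\tilde g$ is $\tilde{\mathcal I}[[\xi,\xi']]$.

Finally, we note a power counting rule. By (\ref{k}), $k_g$ is $z^{1-n}$ times an expression bilinear in the hatted components of $X$ and $\delta g$ and in their first derivatives along the frame. The coefficients depend smoothly on the same quantities for $g$, and they are bounded near $\bar g$. Hence, if $X=\Or(z^p)$ and $\delta g=\Or(z^q)$, and if $g$ and $g'$ are equal to $\bar g+\Op(1)$ with $g-g'=\Or(z^u)$,
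\begin{equation}
\label{count}
k_g[X;\delta g]=\Or(z^{p+q+1-n}),\qquad k_g[X;\delta g]-k_{g'}[X;\delta g]=\Or(z^{p+q+u+1-n}).
\end{equation}

\section{Asymptotically AdS Spacetimes with Slow Fall-off}
\label{ads}

We first define the relaxed conditions and state the result. Its parts are then established in turn, and the formulas are applied to rotating black holes.

\subsection{Definition and conditions}

Let us set
\begin{equation}
\Delta=\frac{n-2}2,\qquad \kappa=2(n-1)\Delta(\Delta+2)=\frac12(D+1)(D-2)(D-3).
\end{equation}
Let $\mathcal S$ be the space of smooth real solutions of the conformal wave equation on the boundary,
\begin{equation}
\label{wave}
P\vp\equiv\ddot\vp-\nabla_\gamma^2\vp+\Delta^2\vp=0.
\end{equation}
A Killing vector $\xi$ of $\bar g$ restricts to a conformal Killing vector $\xi^a$ of $\eta$. It acts on functions of weight $\Delta$ by
\begin{equation}
\xi\cdot\vp=\xi^a\partial_a\vp+\frac\Delta n(\nabla_a\xi^a)\,\vp .
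\end{equation}
This action preserves $\mathcal S$, because $P$ intertwines the weights $\Delta$ and $\Delta+2$. We also define
\begin{equation}
\sigma(\vp_1,\vp_2)=\kappa\oint(\dot\vp_1\vp_2-\vp_1\dot\vp_2).
\end{equation}
The form $*(\vp_2d\vp_1-\vp_1d\vp_2)$ is conformally invariant since $2\Delta=n-2$. Cartan's formula for its Lie derivative gives, for any two functions,
\begin{equation}
\label{inv}
\sigma(\xi\cdot\vp_1,\vp_2)+\sigma(\vp_1,\xi\cdot\vp_2)=\kappa\oint\xi^t\,(\vp_2P\vp_1-\vp_1P\vp_2).
\end{equation}
On $\mathcal S$, the form $\sigma$ is therefore invariant and independent of $t$. It is also nondegenerate.

Let $\mathcal G$ be the set of diffeomorphisms $\Phi$ of a neighborhood of infinity such that
\begin{equation}
\label{G}
\begin{split}
\rho\circ\Phi&=\rho-\Delta z^\Delta\vp+\Op(z^\Delta),\\
y^a\circ\Phi&=y^a+z^{\Delta+2}\,\eta^{ab}\partial_b\vp+\Op(z^{\Delta+2})
\end{split}
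\end{equation}
for some $\vp\in\mathcal S$, which we call the coefficient of $\Phi$. Their infinitesimal versions form the set $\mathfrak g$ of vector fields
\begin{equation}
\label{zeta}
\zeta^\rho=-\Delta z^\Delta\alpha+\Op(z^\Delta),\qquad \zeta^a=z^{\Delta+2}\,\eta^{ab}\partial_b\alpha+\Op(z^{\Delta+2}),
\end{equation}
with coefficient $\alpha\in\mathcal S$. An example is the gradient $\bar\nabla(z^\Delta\alpha)$.

The relaxed boundary conditions are that, near infinity,
\begin{equation}
\label{BC}
g=\Phi^*\tilde g\qquad\text{with}\quad\Phi\in\mathcal G,\quad\tilde g\in\mathcal C_0 .
\end{equation}
We call this class $\mathcal C$. Every $\Phi\in\mathcal G$ is the identity on the boundary, so the conformal metric there is still that of AdS. Any $\tilde g\in\mathcal C_0$ can be combined with any $\vp\in\mathcal S$. To do so globally, one cuts off the displacement (\ref{G}) at a radius large enough for the slices to remain spacelike. The basic properties of these conditions are contained in two lemmas.

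\medskip
\noindent\textbf{Lemma 1 :} \emph{(a) $\mathcal G$ is a group, and coefficients add under composition. If $T=\Or(z^p)$ is a tensor and $\Phi\in\mathcal G$, then $\Phi^*T=T+\Or(z^{p+\Delta})$.}

\emph{(b) For $g$ of the form (\ref{BC}), the deviation $h=g-\bar g$ obeys}
\begin{equation}
\label{fall}
\begin{split}
h_{\hat\rho\hat\rho}&=2\Delta^2z^\Delta\vp+\Op(z^\Delta),\\
h_{\hat a\hat b}&=-2\Delta z^\Delta\vp\,\eta_{ab}+\Op(z^\Delta),\\
h_{\hat\rho\hat a}&=-2(\Delta+1)z^{\Delta+1}\partial_a\vp+\Op(z^{\Delta+1}),
\end{split}
\end{equation}
\emph{and moreover $h_{\hat t\hat A}=\Op(z^{\Delta+1})$. The pull-back by an element of $\mathcal G$ with coefficient $\alpha$ preserves (\ref{fall}) and replaces $\vp$ by $\vp+\alpha$.}

\emph{(c) Let $U$ be an isometry of $\bar g$, with boundary value $U_0$ and $U_0^*\eta=w^2\eta$. If $\Phi\in\mathcal G$ has coefficient $\vp$, then $U^{-1}\Phi U$ belongs to $\mathcal G$ and has coefficient $w^\Delta\,\vp\circ U_0$.}

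\medskip
\noindent\textbf{Lemma 2 :} \emph{(a) The field $\vp$ and the numbers $\tilde{\mathcal I}[\xi]$ depend only on $g$, and not on the decomposition (\ref{BC}).}

\emph{(b) Every solution that obeys (\ref{fall}) with $\vp\in\mathcal S$ belongs to $\mathcal C$.}

\medskip
Thus, on solutions, (\ref{BC}) is just the fall-off condition (\ref{fall}). Since $\Delta+1=n/2$, it includes, with $\vp=0$, every solution with $h=\Op(z^{n/2})$. This is the limiting rate of \cite{CN,CH}, and the leading term of (\ref{fall}) is slower by a full power of $r$. Notice that (\ref{wave}) is part of the boundary conditions and does not follow from the Einstein equations.

\medskip
\noindent\textbf{Theorem :} \emph{Let $D\geq4$. Let $X=\xi+\zeta$ and $X'=\xi'+\zeta'$, where $\xi,\xi'$ are Killing vectors of $\bar g$ and $\zeta,\zeta'\in\mathfrak g$ have coefficients $\alpha,\alpha'$.}

\emph{(i) The class $\mathcal C$ contains $\mathcal C_0$. It is invariant under the AdS group and under $\mathcal G$, and the vector fields $X$ are all its infinitesimal symmetries.}

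\emph{(ii) The symplectic form converges absolutely on $\mathcal C$. On solutions it is independent of $t$.}

\emph{(iii) The generator $Q[X]$ is finite and differentiable on $\mathcal C$, with the surface term}
\begin{equation}
\label{I}
\mathcal I[X]=\tilde{\mathcal I}[\xi]+\tfrac12\,\sigma(\vp,\xi\cdot\vp)+\sigma(\vp,\alpha).
\end{equation}
\emph{On solutions, $\mathcal I[X]$ is independent of $t$.}

\emph{(iv) On solutions,}
\begin{equation}
\label{alg}
\{Q[X],Q[X']\}=Q[[X,X']]+\kappa\oint(\alpha\dot\alpha'-\alpha'\dot\alpha).
\end{equation}

\subsection{Asymptotic symmetries}

Invariance under $\mathcal G$ follows from Lemma 1(a). For an isometry $U$, we write
$$
U^*g=(U^{-1}\Phi U)^*\,(U^*\tilde g)
$$
and use Lemma 1(c) and (S1). Infinitesimally, $X=\xi+\zeta$ acts as
\begin{equation}
\label{act}
\delta_X\tilde g=\Lie_\xi\tilde g,\qquad\delta_X\vp=\xi\cdot\vp+\alpha .
\end{equation}

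Two decompositions will be useful. Let $\Phi_\tau$ be a family in $\mathcal G$ with $\Phi_0=\Phi$. Then $\Phi^{-1}\Phi_\tau$ is a family through the identity, whose derivative at $\tau=0$ is an element $\zeta_\delta$ of $\mathfrak g$ with coefficient $\delta\vp$. A general variation in $\mathcal C$ is therefore
\begin{equation}
\label{dec1}
\delta g=\Phi^*\delta\tilde h+\Lie_{\zeta_\delta}g .
\end{equation}
If $U_\tau$ is the flow of $\xi$ and $\Phi_\tau=U_\tau^{-1}\Phi U_\tau$, that derivative is $\xi-\Phi^*\xi$. Hence
\begin{equation}
\label{dec2}
\xi=\Phi^*\xi+\zeta_\xi,\qquad\zeta_\xi\in\mathfrak g\ \text{ with coefficient }\ \xi\cdot\vp .
\end{equation}

Conversely, suppose that a vector field $X$ preserves $\mathcal C$. By (\ref{dec1}) at $g=\bar g$, there is a $\zeta\in\mathfrak g$ such that $\Lie_{X-\zeta}\bar g$ obeys (\ref{std}). By (S1), $X-\zeta$ is a Killing vector plus a term $\Or(z^n)$, and this term lies in $\mathfrak g$ with zero coefficient. This proves (i).

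The bracket of two elements of $\mathfrak g$ has components $\Or(z^{2\Delta})$ along $\partial_\rho$ and $\Or(z^{2\Delta+2})$ along $\partial_a$, so its coefficient is zero. The bracket $[\xi,\zeta]$ has coefficient $\xi\cdot\alpha$, by Lemma 1(c). Modulo the elements of $\mathfrak g$ with zero coefficient, the symmetries thus form the algebra $\mathbf{so}(D-1,2)\ltimes\mathcal S$, with
\begin{equation}
\label{br}
[(\xi,\alpha),(\xi',\alpha')]=\big([\xi,\xi'],\ \xi\cdot\alpha'-\xi'\cdot\alpha\big).
\end{equation}

\subsection{Symplectic form}

We now compute the canonical variables from Lemma 1(b). The value of $\Delta$ is not used in (\ref{uv})--(\ref{om}), and we keep it as a symbol for the needs of section \ref{opt}. Let $b=d\rho^2+r^2\gamma$ be the spatial background. The spatial metric is
\begin{equation}
\label{uv}
b+u\,d\rho^2+v\,r^2\gamma+\Op(z^\Delta),\qquad u=2\Delta^2z^\Delta\vp,\quad v=-2\Delta z^\Delta\vp .
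\end{equation}
The lapse and the shift are
$$
N=z^{-1}\big(1+\Op(1)\big),\quad N_\rho=-2(\Delta+1)z^\Delta\dot\vp+\Op(z^\Delta),\quad N_{\hat A}=\Op(z^\Delta).
$$
Up to terms $\Op(z^{\Delta+1})$, equation (\ref{pi}) then gives $K_{\hat\rho\hat A}=0$ and
\begin{align*}
K_{\hat\rho\hat\rho}&=\tfrac z2(\dot u-2\partial_\rho N_\rho)=-\Delta(\Delta+2)z^{\Delta+1}\dot\vp,\\
K_{\hat A\hat B}&=\tfrac z2(\dot v-2N_\rho)\gamma_{AB}=(\Delta+2)z^{\Delta+1}\dot\vp\,\gamma_{AB}.
\end{align*}
With the same accuracy, $\pi^{\hat\rho\hat A}/\sqrt b=0$ and
\begin{equation}
\label{mom}
\begin{split}
\pi^{\hat\rho\hat\rho}/\sqrt b&=-(n-1)(\Delta+2)z^{\Delta+1}\dot\vp,\\
\pi^{\hat A\hat B}/\sqrt b&=(\Delta+2)(\Delta+2-n)z^{\Delta+1}\dot\vp\,\gamma^{AB}.
\end{split}
\end{equation}
Thus $\vp$ and $\dot\vp$ are the leading coefficients of the metric and of its momentum. Since $\sqrt b=z^{1-n}\sqrt\gamma\,(1+\Or(z^2))$, we obtain
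\begin{equation}
\label{om}
\omega(\delta_1,\delta_2)=\kappa\,(n-2-2\Delta)\,z^{2\Delta+2-n}\,(\delta_1\dot\vp\,\delta_2\vp-\delta_2\dot\vp\,\delta_1\vp)\sqrt\gamma+\Op(z^{2\Delta+2-n}).
\end{equation}
For $2\Delta=n-2$, the first term would be logarithmically divergent, but its coefficient vanishes. The remainder decays exponentially in $\rho$. The symplectic form therefore converges absolutely, without parity conditions and without use of the constraints.

\subsection{Conserved charges}

\emph{The new symmetries.} For $\zeta\in\mathfrak g$ with coefficient $\alpha$, the components relative to the slice are
$$
\zeta^\bot=-z^{\Delta+1}\dot\alpha+\Op(z^{\Delta+1}),\quad\zeta_\rho=-\Delta z^\Delta\alpha+\Op(z^\Delta),\quad\zeta_{\hat A}=\Or(z^{\Delta+1}).
$$
In (\ref{k}), the terms of the form $\zeta\,\pi\,\delta g$ are $\sqrt b\,\Or(z^{3\Delta+1})$. Each of the other terms contains either $\zeta^\bot$ or $\delta\pi$, and so is $\sqrt b\,\Or(z^{2\Delta+1})$. Only their leading parts are needed. By (\ref{uv}), the first line of (\ref{k}) gives
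\begin{align*}
(n-1)\sqrt b\,\big[\zeta^\bot(\delta u-\delta v-\partial_\rho\delta v)+\delta v\,\partial_\rho\zeta^\bot\big]
&=(n-1)\sqrt b\,\big[2\Delta+2\Delta(\Delta+1)\big]\zeta^\bot z^\Delta\delta\vp\\
&=-\kappa\sqrt b\;z^{2\Delta+1}\dot\alpha\,\delta\vp .
\end{align*}
By (\ref{mom}), the second line gives $2\zeta_\rho\delta\pi^{\rho\rho}=\kappa\sqrt b\,z^{2\Delta+1}\alpha\,\delta\dot\vp$. Hence, again for any $\Delta>0$,
\begin{equation}
\label{flux}
k_g[\zeta;\delta g]=\kappa\,z^{2\Delta+2-n}(\alpha\,\delta\dot\vp-\dot\alpha\,\delta\vp)\sqrt\gamma+\Op(z^{2\Delta+2-n}).
\end{equation}
For $2\Delta=n-2$, the surface integral tends to $\sigma(\delta\vp,\alpha)$.

\medskip
\noindent\emph{The AdS symmetries.} For a Killing vector $\xi$, the rule (\ref{count}) only bounds the terms quadratic in $\vp$ by $z^{-2}$. Instead of expanding in $\vp$, we use (\ref{dec1}) and (\ref{dec2}) to write the exact decomposition
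\begin{equation}
\label{three}
k_g[\xi;\delta g]=k_g[\zeta_\xi;\delta g]+k_g[\Phi^*\xi;\Phi^*\delta\tilde h]+k_g[\Phi^*\xi;\Lie_{\zeta_\delta}g].
\end{equation}

The first term is of the type just computed. Its integral tends to $\sigma(\delta\vp,\xi\cdot\vp)$.

In the second term, $g-\bar g$ and $\Phi^*\xi-\xi$ are $\Or(z^\Delta)$, while $\Phi^*\delta\tilde h-\delta\tilde h$ is $\Or(z^{n+\Delta})$. By (\ref{count}), this term equals $k_{\bar g}[\xi;\delta\tilde h]+\Or(z^\Delta)$. Its integral tends to $\delta\tilde{\mathcal I}[\xi]$.

In the third term, let $g_0=\Phi^*\bar g$. Then $g-g_0=\Or(z^n)$, $\Lie_{\zeta_\delta}(g-g_0)=\Or(z^{n+\Delta})$ and $\Lie_{\zeta_\delta}g=\Or(z^\Delta)$. By (\ref{count}),
$$
k_g[\Phi^*\xi;\Lie_{\zeta_\delta}g]=k_{g_0}[\Phi^*\xi;\Lie_{\zeta_\delta}g_0]+\Or(z^\Delta).
$$
Now $g_0$ is an exact solution, and $\Phi^*\xi$ is one of its Killing vectors. By (\ref{gauge}), the first term on the right integrates to zero on every sphere. This removes the possible divergences to all orders in $\vp$.

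Adding the contributions, we find for $X=\xi+\zeta$
\begin{equation}
\label{total}
\oint k_g[X;\delta g]=\delta\tilde{\mathcal I}[\xi]+\sigma(\delta\vp,\,\xi\cdot\vp+\alpha)+\Op(1).
\end{equation}
By (\ref{inv}), $\sigma(\delta\vp,\xi\cdot\vp)=\frac12\delta\,\sigma(\vp,\xi\cdot\vp)$ on $\mathcal S$. Equation (\ref{dI}) is therefore solved by (\ref{I}), normalized to vanish on $\bar g$. By Lemma 2(a), this is a function of $g$ alone.

The volume term of (\ref{Q}) converges as well. Its integrand is linear in $G_{\mu\nu}+\Lambda g_{\mu\nu}$, which is the pull-back by $\Phi$ of the same tensor for $\tilde g$ and is $\Or(z^n)$. Up to terms $\Op(1)$, the integrand thus equals its linearization around $\bar g$ for the perturbation $\tilde h$ and the vector $\xi$. By (\ref{id}), this linearization is $-\partial_lk^l[\xi;\tilde h]$. By (\ref{std}), $k^\rho$ is a function of $y$ plus $\Or(z)$, and $k^A=\Or(z)$. The divergence is then $\Or(z)$, which is integrable in $\rho$.

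\medskip
\noindent\emph{Conservation.} On solutions, the first term of (\ref{I}) is independent of $t$ by (S3). The other two are independent of $t$ because $\vp$, $\xi\cdot\vp$ and $\alpha$ lie in $\mathcal S$. This proves (iii).

For the symplectic form, consider a two-parameter family of solutions. The two-form $\omega$ is closed in the space of the two parameters and $t$. With (\ref{id}), this gives
$$
\partial_t\,\omega(\delta_1,\delta_2)=\delta_2\,\omega(\delta_1,\delta_{\partial_t})-\delta_1\,\omega(\delta_2,\delta_{\partial_t})
=\partial_l\big(\delta_2k^l[\partial_t;\delta_1g]-\delta_1k^l[\partial_t;\delta_2g]\big).
$$
By (\ref{total}), the flux through a large sphere is $(\delta_2\delta_1-\delta_1\delta_2)\mathcal I[\partial_t]+\Op(1)$, which tends to zero. There is thus no symplectic flux through infinity, and (ii) is proved.

\subsection{Poisson bracket algebra}

On solutions, $\{Q[X],Q[X']\}=\delta_{X'}\mathcal I[X]$. From (\ref{act}), (\ref{total}) and (S3),
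$$
\delta_{X'}\mathcal I[X]=\tilde{\mathcal I}[[\xi,\xi']]+\sigma(\xi'\cdot\vp+\alpha',\ \xi\cdot\vp+\alpha).
$$
The invariance and antisymmetry of $\sigma$ give
\begin{align*}
\sigma(\xi'\cdot\vp,\xi\cdot\vp)&=\tfrac12\sigma(\vp,[\xi,\xi']\cdot\vp),\\
\sigma(\xi'\cdot\vp,\alpha)+\sigma(\alpha',\xi\cdot\vp)&=\sigma(\vp,\ \xi\cdot\alpha'-\xi'\cdot\alpha).
\end{align*}
By (\ref{br}), these terms combine with $\tilde{\mathcal I}[[\xi,\xi']]$ into $\mathcal I[[X,X']]$. What remains is $\sigma(\alpha',\alpha)$, the central term of (\ref{alg}). This completes the proof of the theorem.

The central term cannot be absorbed into the generators, because $\mathcal S$ is abelian. Since it is nondegenerate, every $\alpha\neq0$ acts nontrivially on the physical phase space. The elements of $\mathfrak g$ with zero coefficient have zero charge and are proper gauge transformations. Among them is the change $r\to r+c\,r^{1-n/2}$, which was used in \cite{CN,CH} to show that the usual surface integrals become ambiguous. It leaves (\ref{I}) unchanged.

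To display the algebra, let $Y_{lm}$ be orthonormal spherical harmonics, where $m$ stands for all the labels other than the degree $l$. The frequencies of (\ref{wave}) are $l+\Delta$, so
\begin{equation}
\label{modes}
\vp=\sum_{l,m}\frac1{\sqrt{2\kappa(l+\Delta)}}\Big(c_{lm}\,e^{-i(l+\Delta)t}\,Y_{lm}+\text{c.c.}\Big).
\end{equation}
The $c_{lm}$ and their conjugates are the new charges, and (\ref{alg}) becomes $\{c_{lm},\bar c_{l'm'}\}=-i\,\delta_{ll'}\delta_{mm'}$. They transform in the scalar singleton representation of $\mathbf{so}(D-1,2)$, whose lowest energy is $(D-3)/2$.

The $\tilde{\mathcal I}[\xi]$ differ from the $\mathcal I[\xi]$ by quadratic expressions in the $c_{lm}$, and by (\ref{act}) they commute with the $c_{lm}$. They are therefore AdS charges that are insensitive to the new symmetries. A nonlinear redefinition of the same kind was introduced for the flat case in \cite{FHT}.

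\subsection{Application to Kerr-AdS metric}

Let $\theta_i$, $i=1,\dots,[n/2]$, be the azimuthal angles, and define $E=\mathcal I[\partial_t]$ and $J_i=-\mathcal I[\partial_{\theta_i}]$. For the energy, (\ref{I}) and (\ref{wave}) give (\ref{Eintro}). For the angular momenta, they give $J_i=\tilde J_i-\kappa\oint\dot\vp\,\partial_{\theta_i}\vp$.

The Kerr-AdS metric \cite{GLPP}, with mass parameter $M$ and rotation parameters $|a_i|<1$, belongs to $\mathcal C_0$ \cite{Jam}. Its charges $\tilde E$ and $\tilde J_i$ were computed in any dimension in \cite{GPP} with the conformal definition, which agrees with (S2) by \cite{HIM}. They were obtained from the Hamiltonian integrals for $D\leq11$ in \cite{Jam}. Let us act on this metric with an element of $\mathcal G$, and choose the $Y_{lm}$ proportional to $e^{i\sum m_i\theta_i}$. The resulting exact solution has
\begin{align}
E&=\frac{4MA_{D-2}}{\prod_j\Xi_j}\Big(\sum_i\frac1{\Xi_i}-\frac{1-\epsilon}2\Big)+\sum_{l,m}\Big(l+\frac{D-3}2\Big)|c_{lm}|^2,\label{EK}\\
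J_i&=\frac{4MA_{D-2}}{\prod_j\Xi_j}\,\frac{a_i}{\Xi_i}+\sum_{l,m}m_i\,|c_{lm}|^2 .\label{JK}
\end{align}
Here $\Xi_i=1-a_i^2$, $A_{D-2}$ is the volume of the unit sphere, and $\epsilon$ is $1$ for even $D$ and $0$ for odd $D$.

The temperature, the entropy and the angular velocities are unchanged by $\mathcal G$. The first law of \cite{GPP} therefore continues to hold for $\tilde E$ and $\tilde J_i$, and hence for $E$ and $J_i$ at fixed $c_{lm}$. The $c_{lm}$ are infinitely many further conserved labels of the black hole.

The mode sums in (\ref{EK}) and (\ref{JK}) are the same for any metric in $\mathcal C$. In particular, $\tilde E$ is the minimum of $E$ on the orbit of $\mathcal G$. Since $\sum_i|m_i|\leq l$, we also have
\begin{equation}
E-\sum_i|J_i|\ \geq\ \tilde E-\sum_i|\tilde J_i|+\frac{D-3}2\sum_{l,m}|c_{lm}|^2 .
\end{equation}
Whenever the positivity of the energy, or the bound $E\geq\sum_i|J_i|$, holds with the standard conditions, it thus holds with the relaxed ones too, and it is strict if $\vp\neq0$.

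\section{Optimality of the Conditions}
\label{opt}

We made two choices, the weight $\Delta$ and the equation (\ref{wave}). We now show that both are forced, already for linear perturbations of AdS.

Let $\nu>0$. Let $W$ be a linear space of smooth functions on the boundary that is invariant under the conformal group and its Lie algebra, acting with weight $\nu$. We assume that $\vp$ and $\dot\vp$ can be prescribed freely at $t=0$ within $W$. To each $\vp\in W$ we associate the perturbation $\Lie_\zeta\bar g$, where $\zeta=\bar\nabla(z^\nu\vp)$ near infinity.

\medskip
\noindent\textbf{Proposition :} \emph{On these perturbations, the symplectic form at $t=0$ diverges for some pairs if $\nu<\Delta$, and it vanishes identically if $\nu>\Delta$. If $\nu=\Delta$, it is invariant under $\mathbf{so}(D-1,2)$ if and only if $W=\mathcal S$.}

\medskip
\noindent\textbf{Proof :} The perturbations obey the fall-off of Lemma 1(b), with $\nu$ in place of $\Delta$. By (\ref{id}) and (\ref{flux}), their symplectic product over a large ball is
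$$
2(n-1)\nu(\nu+2)\,z^{2(\nu-\Delta)}\Big[\oint(\dot\vp_1\vp_2-\vp_1\dot\vp_2)+\Op(1)\Big].
$$
This proves the first two statements. For $\nu=\Delta$, the product is $\sigma(\vp_1,\vp_2)$, which is invariant if $W=\mathcal S$.

Conversely, assume that it is invariant. Let $x^i$ be the Cartesian coordinates on the unit sphere. The restrictions of the $\xi^t$ to $t=0$ are spanned by $1$ and the $x^i$. By (\ref{inv}),
\begin{equation}
\label{sym}
\oint_{t=0}f\,(\vp_2P\vp_1-\vp_1P\vp_2)=0\qquad\text{for }f=1,\ x^i\ \text{ and }\ \vp_1,\vp_2\in W .
\end{equation}
Take $f=1$. If $\vp_1$ vanishes at $t=0$, so does $P\vp_1$, because $\vp_2$ is arbitrary there. Hence $P\vp=A\vp$ at $t=0$, where $A$ is a linear operator on the smooth functions on the sphere, and (\ref{sym}) says that $A$ is symmetric.

With $f=x^i$, (\ref{sym}) then says that $A$ commutes with multiplication by $x^i$. Thus $Aq=Vq$ for every polynomial $q$, where $V=A1$. For any smooth $\chi$ we get $\oint q\,A\chi=\oint\chi\,Aq=\oint q\,V\chi$. Since polynomials are dense, $A$ is the multiplication by $V$.

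Now apply the equation $P\vp=V\vp$ to $\xi\cdot\vp$, with $\xi$ tangent to the sphere $t=0$. As $P\vp$ has weight $\Delta+2$, we find $\xi^A\partial_AV+\frac2n(\nabla_a\xi^a)V=0$. The rotations show that $V$ is constant, and the remaining conformal transformations of the sphere show that $V=0$. Since $W$ is invariant under time translations, $P\vp=0$ at all times. Finally, $W$ contains a solution for any Cauchy data, so $W=\mathcal S$.

\textbf{QED}

\section{Conclusion}

We have extended the Hamiltonian treatment of asymptotically AdS spacetimes, in every dimension $D\geq4$, to metrics that approach the background only as $r^{-(D-3)/2}$. The symplectic form and all the charges are finite and conserved. The symmetry algebra is enlarged from $\mathbf{so}(D-1,2)$ to its semidirect sum with the Heisenberg algebra of the scalar singleton. The standard conditions and charges are recovered for $\vp=0$.

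The scope of the result should be stated. The field $\vp$ does not affect the local geometry and does not interact with $\tilde g$. It is physical because the canonical symplectic form does not vanish on it, as for the slowly decaying diffeomorphisms of \cite{FHMT}. One could make it pure gauge by subtracting $\sigma$ from $\Omega$ by hand. The optimality statement concerns deformations generated by one boundary scalar, and we have not classified all possible boundary conditions. We have also not studied the initial-boundary value problem: by Lemma 2, the solutions in $\mathcal C$ are exactly the standard ones transformed by $\mathcal G$.

It would be interesting to know whether slowly decaying supersymmetry transformations produce the spinor singleton in the same way, and what becomes of the new charges in the flat limit.

\appendix

\section{Derivation of the properties of the boundary conditions}

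We use the coordinates $x=(\rho,y^a)$ and write a diffeomorphism as $x\mapsto x+d(x)$. A change of chart on the sphere transforms $d^a$ as a vector, up to terms quadratic in $d^a$, which are negligible everywhere below. If $d$ tends to zero with all its derivatives, the map is invertible near infinity. It acts on the coframe $e^\rho=d\rho$, $e^a=dy^a/z$ by
\begin{equation}
\label{cof}
\begin{split}
e^\rho&\mapsto(1+\partial_\rho d^\rho)\,e^\rho+z\,\partial_ad^\rho\,e^a,\\
e^a&\mapsto\exp(d^\rho)\,\big(e^a+z^{-1}\partial_\rho d^a\,e^\rho+\partial_bd^a\,e^b\big).
\end{split}
\end{equation}

\subsection{Proof of Lemma 1}

(a) For $\Phi\in\mathcal G$, we have $d^\rho=\Or(z^\Delta)$ and $d^a=\Or(z^{\Delta+2})$. By the mean value theorem and the chain rule, $f\circ\Phi=f+\Or(z^{p+\Delta})$ for any function $f=\Or(z^p)$. With (\ref{cof}), this gives the statement on tensors. The displacement of $\Phi_1\Phi_2$ is $d_2+d_1\circ\Phi_2$, and that of $\Phi^{-1}$ is $-d\circ\Phi^{-1}$. They have the form (\ref{G}), with coefficients $\vp_1+\vp_2$ and $-\vp$.

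(b) Since $\bar g=(e^\rho)^2+(\eta_{ab}+\Or(z^2))e^ae^b$, equation (\ref{cof}) gives for $h=\Phi^*\bar g-\bar g$
\begin{align*}
h_{\hat\rho\hat\rho}&=2\partial_\rho d^\rho+\Or(z^{2\Delta}),\\
h_{\hat a\hat b}&=\big(\exp(2d^\rho)-1\big)\eta_{ab}+\Or(z^{\Delta+2}),\\
h_{\hat\rho\hat a}&=z\,\partial_ad^\rho+z^{-1}\eta_{ab}\,\partial_\rho d^b+\Op(z^{\Delta+1}).
\end{align*}
Inserting (\ref{G}) yields (\ref{fall}) and the bound on $h_{\hat t\hat A}$. The term $\Phi^*\tilde h=\Or(z^n)$ goes into the remainders, because $n>\Delta+1$.

For the last statement, the terms of (\ref{cof}) that mix $e^\rho$ and $e^a$ are $\Or(z^{\Delta+1})$. If $h$ obeys (\ref{fall}), its pull-back therefore differs from $h$ by $\Or(z^{2\Delta})$, and by $\Or(z^{2\Delta+1})$ in the components $\hat\rho\hat a$. The pull-back of $\bar g$ supplies the terms in $\alpha$.

(c) An isometry has the asymptotic form $\rho\circ U=\rho-\log w+\Or(z^2)$ and $y\circ U=U_0(y)+\Or(z^2)$, and similarly for $U^{-1}$. By Taylor's formula,
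$$
U^{-1}\Phi U(x)=x+(U^*d)(x)+\text{terms quadratic in }d,
$$
where $d$ is regarded as a vector field. The quadratic terms are $\Or(z^{2\Delta})$ in the $\rho$ component. In the $y$ components they are $\Or(z^{2\Delta+2})$, because the $\rho$-derivatives of $y\circ U^{-1}$ are $\Or(z^2)$. They are thus remainders in (\ref{G}).

Now write $d=\bar\nabla(z^\Delta\vp)+d_0$, where $d_0^\rho=\Op(z^\Delta)$ and $d_0^a=\Op(z^{\Delta+2})$. For the same reason, $U^*d_0$ obeys the same bounds as $d_0$. Since $U$ is an isometry,
$$
U^*\bar\nabla(z^\Delta\vp)=\bar\nabla\big((z^\Delta\vp)\circ U\big)=\bar\nabla\big(z^\Delta w^\Delta\,\vp\circ U_0+\Or(z^{\Delta+2})\big).
$$
This has the form (\ref{zeta}), with the coefficient $w^\Delta\,\vp\circ U_0\in\mathcal S$.

\textbf{QED}

\subsection{Proof of Lemma 2}

We use two elementary facts. First, if $d=\Or(z^p)$ as a vector field and $h=\Or(z^q)$, with $p,q>0$, then by (\ref{cof}) the map $x\mapsto x+d$ pulls $\bar g+h$ back to
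\begin{equation}
\label{lin}
\bar g+h+\Lie_d\bar g+\Or(z^{2p})+\Or(z^{p+q}).
\end{equation}
Second,
$$
(\Lie_d\bar g)_{\rho\rho}=2\partial_\rho d^\rho,\qquad(\Lie_d\bar g)_{\rho a}=\bar g_{ab}\,\partial_\rho d^b+\partial_ad^\rho .
$$
Suppose that the $\hat\rho\hat\rho$ and $\hat\rho\hat a$ components of $\Lie_d\bar g$ are prescribed, of orders $z^p$ and $z^{p'}$ with $p,p'>0$. Integrating from infinity gives a unique solution whose coordinate components tend to zero, and
\begin{equation}
\label{rad}
d^\rho=\Or(z^p),\qquad d^a=\Or(z^{p'+1})+\Or(z^{p+2}).
\end{equation}

(a) The field $\vp$ can be read off from $g$ by (\ref{fall}). Suppose that $\Phi_1^*\tilde g_1=\Phi_2^*\tilde g_2$. Then $\tilde g_2$ is the pull-back of $\tilde g_1$ by $\Phi_1\Phi_2^{-1}$, whose displacement is $d=\Or(z^p)$ for some $p>0$. By (\ref{lin}), $\Lie_d\bar g=\Or(z^{\min(2p,n)})$, and by (\ref{rad}) $d$ is of this same order. After finitely many repetitions, $d=\Or(z^n)$. Hence $\tilde h_2-\tilde h_1=\Lie_d\bar g+\Or(z^{2n})$. The first term does not contribute to $\tilde{\mathcal I}[\xi]$ by (\ref{gauge}), nor does the second by (\ref{count}).

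(b) The argument is that of the Fefferman-Graham expansion \cite{FG}, with attention paid to the size of the diffeomorphisms. By Lemma 1(b), we can act with an element of $\mathcal G$ so that $\vp=0$. Then $h=\Or(z^p)$ with $\Delta<p\leq n$, and $h_{\hat\rho\hat a}=\Or(z^{p'})$ with $p'\geq p$ and $p'>\Delta+1$.

Choose $d$ so that $\Lie_d\bar g$ cancels $h_{\rho\rho}$ and $h_{\rho a}$. By (\ref{rad}), the map $x\mapsto x+d$ belongs to $\mathcal G$ and has zero coefficient. It therefore preserves the bound $h_{\hat\rho\hat a}=\Op(z^{\Delta+1})$. By (\ref{lin}), the new metric is
$$
d\rho^2+m_{ab}\,dy^ady^b+\Or(z^{2p}),\qquad m_{ab}=\bar g_{ab}+z^{-2}H_{ab},\quad H_{ab}=\Or(z^p).
$$
Let $S=\frac12m^{-1}\partial_\rho m$. Up to terms $\Or(z^{2p})$, the Einstein equations include
$$
(\mathrm{tr}\,S)^2-\mathrm{tr}\,S^2-R[m]=n(n-1),\qquad\partial_\rho S+(\mathrm{tr}\,S)\,S-\mathrm{Ric}[m]=n\,\mathbf 1 .
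$$
Put $p_1=\min(2p,p+2)$. On the background, $S=\mathbf 1+\Or(z^2)$. The perturbation changes $S$ by $\frac12\eta^{-1}\partial_\rho H+\Or(z^{p_1})$, and it changes the curvature terms by $\Or(z^{p+2})$. The first equation gives $\partial_\rho\,\mathrm{tr}\,H=\Or(z^{p_1})$, and the second then gives
$$
\partial_\rho^2H_{ab}+n\,\partial_\rho H_{ab}=\Or(z^{p_1}).
$$
Since $H_{ab}$ tends to zero, it follows that $H_{ab}=\Or(z^{p_1})$ if $p_1<n$, and that $H_{ab}=z^nH^{(0)}_{ab}(y)+\Or(z^{p_1})$ if $p_1>n$. The case $p_1=n$ is avoided by lowering $p$ slightly.

Each step thus replaces $p$ by $\min(p_1,n)$, and we reach $p=n$ after finitely many steps. One more step gives radial components $\Or(z^{2n})$ and $H_{ab}=z^nH^{(0)}_{ab}+\Or(z^{n+2})$. This metric obeys (\ref{std}), and it was obtained from $g$ by a finite composition of elements of $\mathcal G$.

\textbf{QED}

\end{document}
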